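\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cV{\mathcal{V}}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\fJ{\mathfrak{J}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fn{\mathfrak{n}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
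\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A dichotomy for the conormal problem]
{A dichotomy for the conormal problem of higher-order parabolic systems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K52, 35B45, 35R05, 47D06}
\keywords{higher-order systems, conormal problem, $L_p$ estimates, time irregular coefficients, Lipschitz domains}

\begin{abstract}
We determine the bounded Lipschitz domains in which divergence type parabolic systems of order $2m$, with coefficients merely measurable in time and the conormal derivative boundary condition, have an $L_p$ theory. If the flatness of the boundary tends to zero on average over long ranges of scales, the problem is solvable for all $p\in(1,\infty)$ and all $\mathrm{VMO}_x$ coefficients. In every other Lipschitz domain, and for every $p\ne2$, the $L_p$ estimate fails for some strongly elliptic system whose coefficients depend on $t$ alone. For a convex domain the first alternative holds exactly when the boundary is $C^1$. We also show that one jump of the coefficients in $x$ excludes every $p\neq2$.
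\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This paper gives a necessary and sufficient condition on a Lipschitz domain for the $L_p$ solvability of the conormal derivative problem for parabolic systems with time irregular coefficients.

Krylov \cite{Kry07} showed that the $L_p$ theory of parabolic equations in the whole space needs no regularity of the coefficients in $t$, provided that they have vanishing mean oscillation in $x$ ($\mathrm{VMO}_x$). Much work has since gone into carrying this result to boundary value problems in domains as rough as possible. For higher-order systems with the Dirichlet condition, Dong and Kim treated domains with a small Lipschitz constant \cite{DK10} and Reifenberg flat domains \cite{DK11}. The latter class had been brought into the subject by Byun and Wang \cite{BW04,BW05}. The conormal problem was solved by Dong and Zhang \cite{DZ} for systems of any order in the half space and in regular domains. Dong, Jung, and Kim \cite{DJK} recently solved it in Reifenberg flat domains in the second-order case. See \cite{DK12} for elliptic systems.

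Each of these proofs uses that the boundary is almost flat at small scales. This leaves two questions: how much flatness is really needed, and which exponents $p$ remain without it. Elliptic theory suggests that a good deal should remain. The $W^1_p$ estimate for the Neumann Laplacian holds for $3/2\le p\le 3$ in every Lipschitz domain \cite{FMM}, and for all $p$ in every convex domain \cite{GS}. For symmetric second-order systems there is also an interval around $p=2$ which depends neither on the Lipschitz domain nor on the ellipticity constant \cite{Geng}.

To describe our answer, let
\[
\cL u=\sum_{|\alpha|\le m,\,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u),
\]
where the $A^{\alpha\beta}$ are real $n\times n$ matrices satisfying the strong ellipticity condition. In a bounded Lipschitz domain $\Omega\subset\bR^d$ we consider
\begin{equation}\label{sys}
u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha
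\end{equation}
with the conormal derivative boundary condition. This is the class of systems of \cite{DZ}; no symmetry is assumed. We call $\Omega$ \emph{flat in the mean} if, for every $\ep>0$, the scales at which $\partial\Omega$ fails to be $\ep$-flat have density zero, uniformly along the boundary. We prove that exactly one of the following holds.
\begin{itemize}
\item $\Omega$ is flat in the mean, and \eqref{sys} is solvable in $L_p$ for all $p\in(1,\infty)$ and all $\mathrm{VMO}_x$ coefficients.
\item For every $p\neq2$, the $L_p$ estimate fails for some system with $n=4$ and $A^{\alpha\beta}=A^{\alpha\beta}(t)$.
\end{itemize}
Thus no Lipschitz domain has an intermediate range of exponents, and convexity does not help.

The positive part follows a familiar route. We compare with the half space estimate of \cite{DZ} by compactness, as in \cite{BW05}, and then use the real variable method of Caffarelli and Peral \cite{CP} and Shen \cite{Shen} in the form given in \cite{AM}.

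The main work is the negative part. A general Lipschitz boundary has no self-similarity, so the theory of corner singularities \cite{KMR} is not available. Moreover, the non-flat scales may be rare and only slightly curved, while we must reach every $p\ne2$. We argue in two steps.

First, we consider the algebra generated by the semigroups of all scalar Hermitian operators with constant coefficients. We show that every strict contraction in this algebra is close to a matrix entry of the solution operator of a parabolic system with time-dependent coefficients. Hence any transfer of energy from one scale to a smaller one, however weak, can be amplified. Together with the three circles theorem, this shows that an $L_p$ estimate for one $p\neq2$ forces certain products, taken over decreasing scales, to decay faster than every exponential.

Second, we show that such products obey an exponential lower bound if the non-flat scales have positive density. At a non-flat scale, a null Lagrangian and a vanishing viscosity limit allow us to create a boundary layer of prescribed shape. At the other scales, the solution stays close to a polynomial of degree $m$.

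Several ideas come from outside the subject. The generation of unitary operators by the Lie product formula is basic in geometric control \cite{JS}. Placing a contraction in a corner of a unitary matrix, and changing its singular values there, is a standard device in quantum computation \cite{GSLW}. Our products are measured by a variant of the joint spectral radius \cite{RS}. The compactness argument behind the lower bound is modeled on Hilden's proof of Lomonosov's theorem \cite{Mic}.

Our second result concerns the $\mathrm{VMO}_x$ condition. For coefficients which are rough in both $t$ and $x$, counterexamples were given by Krylov \cite{Kry16}, by Bechtel, Mooney, and Veraar \cite{BMV}, by Auscher, Egert, and Kosmala \cite{AEK}, and by Dong and Li \cite{DL}. The last paper reaches every $p\neq2$ for real scalar equations in one space dimension, with a coefficient built by convex integration. We show that, for systems, the dependence on $x$ may be prescribed in advance and may consist of a single jump.

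Section \ref{s2} contains the notation and the main results, and Section \ref{s3} collects known estimates. The positive part is proved in Section \ref{s4}. The upper bound for products is obtained in Section \ref{s5}, and the lower bound in Sections \ref{s6} and \ref{s7}. We combine them in Section \ref{s8}.

\section{Main results}\label{s2}

We write $x=(x',x_d)\in\bR^d$ and $X=(t,x)$. Throughout, $\Omega$ is a bounded Lipschitz domain and $m\ge1$. For $x\in\overline\Omega$, set
\[
\Omega_r(x)=\Omega\cap B_r(x),\qquad Q_r(X)=(t-r^{2m},t+r^{2m})\times\Omega_r(x).
\]
The average of $g$ over $Q$ is $(g)_Q$, and $\cM$ is the maximal operator over these cylinders. We write $\cP_{m-1}$ for the polynomials in $x$ of degree less than $m$, and $\langle f,g\rangle=\int f\cdot\bar g\,dx$.

The coefficients are measurable and, for some $\delta>0$ and all $\xi_\alpha\in\bR^n$,
\begin{equation}\label{ell}
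|A^{\alpha\beta}|\le\delta^{-1},\qquad
\sum_{|\alpha|=|\beta|=m}A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\delta\sum_{|\alpha|=m}|\xi_\alpha|^2 .
\end{equation}
For an interval $I$, the space $\cH^m_p(I\times\Omega)$ consists of all $u\in L_p(I;W^m_p(\Omega))$ with $u_t\in L_p(I;W^m_{p'}(\Omega)^*)$. We say that $u$ solves \eqref{sys} with the conormal derivative boundary condition if
\[
\int\Big(-u\cdot\phi_t+\sum_{\alpha,\beta}(-1)^{m+|\alpha|}A^{\alpha\beta}D^\beta u\cdot D^\alpha\phi+\lambda u\cdot\phi\Big)
=\sum_\alpha(-1)^{|\alpha|}\int f_\alpha\cdot D^\alpha\phi
\]
for all $\phi\in C_0^\infty(I\times\bR^d)$, the integrals being over $I\times\Omega$. For solutions in $Q_r(X)$ we take $\phi$ supported in $(t-r^{2m},t+r^{2m})\times B_r(x)$. This boundary condition is always understood.

Let $A=(A^{\alpha\beta})$ have no lower-order terms. We say that $A$ \emph{satisfies the $L_p$ estimate in $\Omega$} if there is a constant $N$, which may depend on $A$, with the following property. For all $f_\alpha\in L_2\cap L_p$, the solution $u\in\cH^m_2((0,1)\times\Omega)$ of \eqref{sys} with $\lambda=0$ and $u(0,\cdot)=0$ obeys
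\begin{equation}\label{Ep}
\sum_{k=0}^m\|D^ku\|_{L_p((0,1)\times\Omega)}\le N\sum_{|\alpha|\le m}\|f_\alpha\|_{L_p((0,1)\times\Omega)}.
\end{equation}

The positive result uses the usual condition on the leading coefficients.

\begin{assumption}[$\rho$]\label{bmo}
For some $R_0\in(0,1]$, all $r\le R_0$, all $X\in\bR\times\overline\Omega$, and $|\alpha|=|\beta|=m$, we have $(|A^{\alpha\beta}-\bar A^{\alpha\beta}|)_{Q_r(X)}\le\rho$. Here $\bar A^{\alpha\beta}(t)$ is the average of $A^{\alpha\beta}(t,\cdot)$ over $\Omega_r(x)$.
\end{assumption}

We measure flatness by the numbers of Jones \cite{Jon}. For $x\in\partial\Omega$, let
\[
\beta(x,r)=\inf_H\ \sup_{y\in\partial\Omega\cap B_r(x)}\frac{\dist(y,H)}{r},
\]
where $H$ runs over all affine hyperplanes.

\begin{definition}
The domain $\Omega$ is \emph{flat in the mean} if
\[
\lim_{\Lambda\to\infty}\ \sup_{x\in\partial\Omega,\ 0<r\le1}\ \frac1{\log\Lambda}\int_{r/\Lambda}^r\beta(x,s)\,\frac{ds}s=0 .
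\]
\end{definition}

Note that $\beta\le1$ and that $r\beta(x,r)$ is nondecreasing in $r$. Hence, for any fixed $\theta\in(0,1)$, the definition is equivalent to
\begin{equation}\label{dens}
\lim_{K\to\infty}\ \sup_{x\in\partial\Omega,\ 0<r\le1}\frac{\#\{0\le l<K:\beta(x,\theta^lr)>\ep\}}{K}=0\quad\text{for all }\ep>0 .
\end{equation}

Here is our main theorem.

\begin{theorem}\label{main}
Let $d\ge2$, $m\ge1$, and let $\Omega\subset\bR^d$ be a bounded Lipschitz domain. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is flat in the mean.
\item[(ii)] For any $p\in(1,\infty)$, $n\geq1$, and $\delta>0$, there are $\rho,N>0$, depending only on $d,m,n,\delta,p,\Omega$, such that the following holds under \eqref{ell} and Assumption \ref{bmo} $(\rho)$. For $T\in(-\infty,\infty]$, $f_\alpha\in L_p=L_p((-\infty,T)\times\Omega)$, and $\lambda\ge\lambda_0(d,m,n,\delta,p,\Omega,R_0)$, the system \eqref{sys} has a unique solution $u\in\cH^m_p((-\infty,T)\times\Omega)$, and
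\[
\sum_{k=0}^m\lambda^{1-\frac k{2m}}\|D^ku\|_{L_p}\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L_p}.
\]
\item[(iii)] There is one $p\in(1,\infty)\setminus\{2\}$ such that every $A=A(t)$ with $n=4$ which obeys \eqref{ell} for some $\delta>0$ satisfies the $L_p$ estimate in $\Omega$.
\end{enumerate}
\end{theorem}

The proof gives the following form of the negative part.

\begin{corollary}\label{cor}
Suppose that $\Omega$ is not flat in the mean; for instance, $\Omega$ is convex and not of class $C^1$. Then for every $p>2$ there are $A=A(t)$ with $n=4$ obeying \eqref{ell}, and $f_\alpha\in L_p((0,1)\times\Omega)$, such that the solution in \eqref{Ep} has $D^mu\notin L_p((0,1)\times\Omega)$. One can take $A$ piecewise constant on $(0,\tau)$ for each $\tau<1$.
\end{corollary}

Our second theorem shows that a jump in $x$ has the same effect as a corner.

\begin{theorem}\label{jump}
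Let $d\ge1$ and let $b\in L_\infty(\Omega)$ be real. Suppose that, for some $x_0\in\Omega$ and constants $b_0$ and $b_1\ne0$,
\[
b(x_0+rx)\to b_0+b_1\operatorname{sgn}x_d\quad\text{in }L_{1,\mathrm{loc}}(\bR^d)\text{ as }r\to0 .
\]
Then for every $p\in(1,\infty)\setminus\{2\}$ there is $A=A_0(t)+b(x)A_1(t)$ with $n=4$ which obeys \eqref{ell} and does not satisfy the $L_p$ estimate in $\Omega$.
\end{theorem}

\begin{remark}
Every $C^1$ domain is flat in the mean. A domain with a corner, an edge, or a conical point is not, however blunt that point may be. Flatness in the mean does not imply Reifenberg flatness with a small constant. An example is given by the graph of $\sum_kr_k\phi(x'/r_k)$, where $r_k=2^{-k^2}$ and $\phi\in C_0^\infty(\{1<|x'|<2\})$ is large.
\end{remark}

\begin{remark}
The systems in our counterexamples are not symmetric. Their ellipticity constant depends on $p$, as one expects from Meyers type estimates \cite{ABES}. We do not determine the admissible domains for scalar equations, for symmetric systems, or for the Dirichlet condition.
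\end{remark}

\section{Some auxiliary estimates}\label{s3}

From now on $\cL$ has no lower-order terms, unless we say otherwise. For $\lambda>0$, set
\[
U=\sum_{k=0}^m\lambda^{\frac12-\frac k{2m}}|D^ku|,\qquad F=\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}-\frac12}|f_\alpha| .
\]
The first lemma lists standard consequences of the energy inequality. It needs only \eqref{ell}. The constants depend on $d,m,n,\delta,\Omega$, and on $\tau$ and $q$ where these occur.

\begin{lemma}\label{energy}
\begin{enumerate}
\item[(i)] If $\lambda\ge1$ and $F\in L_2(\bR\times\Omega)$, then \eqref{sys} has a unique solution $u\in\cH^m_2(\bR\times\Omega)$, and $\|U\|_{L_2}\le N\|F\|_{L_2}$.
\item[(ii)] If $\lambda\ge1$, $\tau>1$, $\Lambda:=\lambda^{1/(2m)}r\ge1$, and $u$ solves \eqref{sys} in $Q_{\tau r}$, then
\[
\|U\|_{L_2(Q_r)}\le N\|F\|_{L_2(Q_{\tau r})}+N\Lambda^{-1}\|U\|_{L_2(Q_{\tau r})}.
\]
\item[(iii)] There are $\kappa\ge2$ and $r_0\in(0,1]$, depending on $\Omega$, with the following property. If $\lambda=0$, $f_\alpha=0$, $r\le r_0$, $q\in[2,\infty)$, and $u$ solves \eqref{sys} in $Q_{\kappa r}$, then
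\begin{gather}
\|D^mu\|_{L_2(Q_r)}\le Nr^{-m}\inf_{P\in\cP_{m-1}}\|u-P\|_{L_2(Q_{2r})},\label{cacc}\\
\inf_{P\in\cP_{m-1}}\sum_{k<m}r^{k-m}\|D^k(u-P)\|_{L_q(Q_r)}\le N\|D^mu\|_{L_q(Q_{\kappa r})}.\label{poin}
\end{gather}
\item[(iv)] If $\lambda=0$, $f_\alpha=0$, $r\le1$, and $u$ solves \eqref{sys} in $(0,\tau r^{2m})\times\Omega$, then for every $x_0$,
\[
\|e^{|x-x_0|/r}D^mu\|_{L_2((0,\tau r^{2m})\times\Omega)}\le N\|e^{|x-x_0|/r}u(0,\cdot)\|_{L_2(\Omega)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is classical, and (ii) is (i) applied to the product of $u$ and a cutoff function. Inequality \eqref{cacc} follows from (i) by iteration over concentric cylinders, as in \cite[Lemma 3.2]{DK11}.

For \eqref{poin} we argue as in \cite[Lemma 3.4]{DZ}. Take a bump function $\xi\in C_0^\infty(\Omega_r)$ at scale $r$ with unit integral. Define $P(t,\cdot)\in\cP_{m-1}$ by $\int\xi D^\alpha(u-P)\,dx=0$ for $|\alpha|<m$. The Poincar\'e inequality gives \eqref{poin} with this time-dependent polynomial. By the equation,
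\[
\Big|\partial_t\int\xi D^\alpha u\,dx\Big|\le Nr^{-d-m-|\alpha|}\int_{\Omega_r}|D^mu|\,dx,
\]
so $P$ may be frozen at one time.

For (iv), test the equation with $u\exp(2(1+|x-x_0|^2/r^2)^{1/2})$, and use the interpolation and Gronwall inequalities.
\end{proof}

The next lemma is the only regularity result for time-dependent coefficients that we use. The interior estimate is from \cite{DK10}. The boundary estimate is the local form of the half space case of \cite[Theorem 2.2]{DZ}; see also the proof of Lemma 5.4 there.

\begin{lemma}\label{flat}
Let $A=A(t)$, and let $u$ solve $u_t+(-1)^m\cL u=0$ in $Q_{2r}(X)$. If $B_{2r}(x)\subset\Omega$, then
\[
\|D^mu\|_{L_\infty(Q_r)}\le N(|D^mu|^2)^{1/2}_{Q_{2r}} .
\]
If instead $\Omega_{2r}(x)$ is a half ball centered at $x$, then for every $q<\infty$,
\[
(|D^mu|^q)^{1/q}_{Q_r}\le Nr^{-m}(|u|^2)^{1/2}_{Q_{2r}} .
\]
Here $N$ depends only on $d,m,n,\delta$, and $q$.
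\end{lemma}

The cylinders $Q_r(X)$ are the balls of a metric on $\bR\times\Omega$ for which the Lebesgue measure is doubling. We can therefore use the following case of \cite[Theorem 3.1 and Section 5]{AM}.

\begin{lemma}\label{real}
Let $1<s<q<\infty$, let $g,H\ge0$ be measurable, and let $g\in L_1(\bR\times\Omega)$. Suppose that on every cylinder $Q$ we have $g\le g_1+g_2$, where $g_1,g_2\ge0$ and
\[
(g_1)_Q\le\inf_QH,\qquad (g_2^q)_Q^{1/q}\le N_1\big(\inf_Q\cM g+\inf_QH\big).
\]
Then $\|g\|_{L_s}\le N\|H\|_{L_s}$, where $N=N(N_1,s,q,m,\Omega)$.
\end{lemma}

\section{$L_p$ estimates in domains which are flat in the mean}\label{s4}

In this section we prove the implication (i)$\Rightarrow$(ii) of Theorem \ref{main}. Decreasing $r_0$, we may assume that $\Omega$ is the region above a Lipschitz graph in every ball of radius $r_0$ centered on $\partial\Omega$. For $x\in\partial\Omega$, write
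\[
\Phi(r)=r^{-d/2-m}\|D^mu\|_{L_2(Q_r(X))}.
\]

\begin{lemma}\label{onestep}
For every $\eta\in(0,1)$ there are $\theta,\ep\in(0,1)$, depending only on $d,m,n,\delta,\eta,\Omega$, with the following property. Let $A=A(t)$, $x\in\partial\Omega$, $r\le r_0$, and $\beta(x,r)\le\ep$. If $u_t+(-1)^m\cL u=0$ in $Q_r(X)$, then $\Phi(\theta r)\le\theta^{-\eta}\Phi(r)$.
\end{lemma}

\begin{proof}
Fix a small $\theta$ and suppose that no $\ep$ works. After rigid motions and scaling, we obtain graph domains $\Omega_j$, coefficients $A_j(t)$, and solutions $u_j$ in $Q_1(0)$ with $\beta_j(0,1)\to0$, $\Phi_j(1)=1$, and $\Phi_j(\theta)>\theta^{-\eta}$. We pass to subsequences freely.

There is $r_1>0$, depending only on $\Omega$, such that $\Omega_j\cap B_{2r_1}$ converges to a half ball. By \eqref{poin}, we can also arrange that, after subtracting polynomials, the $D^ku_j$ with $k\le m$ are bounded in $L_2(Q_{2r_1})$. Extend them by zero. They converge weakly to the derivatives of a function $u$ on the half cylinder, and $A_j\to A$ weakly-$*$.

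In fact $u_j\to u$ strongly in $L_2$ on the cylinder of radius $r_1$. Away from the flat boundary this is the Aubin--Lions lemma. A thin strip along the flat boundary contributes little, by the Sobolev inequality in $x$.

It follows that, for $\phi\in C_0^\infty(B_{r_1})$ and $|\beta|=m$, the functions $t\mapsto\int_{\Omega_j}\phi D^\beta u_j\,dx$ converge strongly in $L_2$. To see this, split $\phi$ into a part compactly supported in the open half ball, where we integrate by parts, and a part which is small in $L_2(\Omega_j)$. Since $A_j$ depends only on $t$, we can now pass to the limit in the weak formulation. Thus $u$ solves the conormal problem in the half cylinder with coefficients $A(t)$.

Apply \eqref{cacc} to $u_j$. Then apply \eqref{poin} and Lemma \ref{flat}, with $q$ large, to $u$. We get
\[
\limsup_{j\to\infty}\Phi_j(\theta)\le N\theta^{-d/2-2m}\inf_{P\in\cP_{m-1}}\|u-P\|_{L_2(Q_{2\theta})}\le N\theta^{-\eta/2},
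\]
where $N$ is independent of $\theta$. This is a contradiction if $\theta$ was chosen small enough.
\end{proof}

\begin{proposition}\label{RH}
Let $\Omega$ be flat in the mean, $A=A(t)$, $\lambda\ge1$, $q\in(2,\infty)$, and $r>0$. If $u$ solves \eqref{sys} in $Q_{2r}(X)$ with $f_\alpha=0$, then
\[
(U^q)^{1/q}_{Q_r(X)}\le N(U^2)^{1/2}_{Q_{2r}(X)},\qquad N=N(d,m,n,\delta,q,\Omega).
\]
\end{proposition}

\begin{proof}
First consider the system with $\lambda=0$, and let $r\le r_0$. Fix $\eta<1/(2q)$. At a scale where $\beta\le\ep$ we use Lemma \ref{onestep}. At any other scale $s$ we use the trivial bound $\Phi(\theta s)\le\theta^{-d/2-m}\Phi(s)$. By \eqref{dens}, the number of scales of the second kind among $K$ consecutive ones is at most $\eta K/(d/2+m)+N$. Hence, for boundary cylinders contained in $Q_{2r}(X)$,
\[
\Phi(s)\le N(s'/s)^{2\eta}\Phi(s'),\qquad s\le s'\le r.
\]
Combining this with the interior estimate of Lemma \ref{flat}, we find for almost every $(\tau,y)\in Q_r(X)$
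\[
|D^mu(\tau,y)|\le N\Big(1+\frac r{\dist(y,\partial\Omega)}\Big)^{2\eta}(|D^mu|^2)^{1/2}_{Q_{2r}} .
\]
Since $2\eta q<1$ and $\Omega$ is Lipschitz, $(|D^mu|^q)^{1/q}_{Q_r}\le N(|D^mu|^2)^{1/2}_{Q_{2r}}$. For $k<m$, \eqref{poin} and the equivalence of norms on $\cP_{m-1}$ give
\[
(|D^ku|^q)^{1/q}_{Q_{r/\kappa}}\le N(|D^ku|^2)^{1/2}_{Q_{r}}+Nr^{m-k}(|D^mu|^q)^{1/q}_{Q_r}.
\]

Now let $\lambda\ge1$, let $r$ be arbitrary, and put $\Lambda=\lambda^{1/(2m)}r$. Cover $Q_r$, with bounded overlap, by cylinders of radius $c\min(r,\lambda^{-1/(2m)})$, where $c$ is small. Applying the above estimates to $e^{\lambda t}u$ on each of them, we obtain
\[
(U^q)^{1/q}_{Q_r}\le N(1+\Lambda)^{d/2+m}(U^2)^{1/2}_{Q_{3r/2}} .
\]
If $\Lambda>1$, finitely many applications of Lemma \ref{energy} (ii) between the radii $3r/2$ and $2r$ remove the power of $\Lambda$.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} in Theorem \ref{main}]
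Let $p>2$, $T=\infty$, and $F\in L_2\cap L_p$. Let $u$ be the solution given by Lemma \ref{energy} (i). Fix $1<\nu<p/2$, and let $\nu'$ be the conjugate exponent. We apply Lemma \ref{real} to $g=U^2$ with $s=p/2$ and $q=p$.

For $Q=Q_r(X)$ with $r\le R_0/2$, let $\bar A(t)$ be the average of $A(t,\cdot)$ over $\Omega_{2r}(x)$. Write \eqref{sys} as a system with coefficients $\bar A$, adding $(-1)^m\sum_\beta(\bar A^{\alpha\beta}-A^{\alpha\beta})D^\beta u$ to $f_\alpha$ when $|\alpha|=m$. Let $w$ solve this system in $\bR\times\Omega$ with the data multiplied by the indicator of $Q_{2r}$, and put $v=u-w$. Define $V$ and $W$ in the same way as $U$. By Lemma \ref{energy} (i), H\"older's inequality, and Proposition \ref{RH},
\begin{align*}
(W^2)_{Q_{2r}}&\le N(F^2)_{Q_{2r}}+N\rho^{1/\nu'}(U^{2\nu})^{1/\nu}_{Q_{2r}},\\
(V^{2p})^{1/p}_{Q_r}&\le N(U^2)_{Q_{2r}}+N(W^2)_{Q_{2r}} .
\end{align*}
We take $g_1=2W^2$ and $g_2=2V^2$. For $r>R_0/2$ and $\lambda\ge(2/R_0)^{2m}$, we take $g_1=g$ and $g_2=0$, and use Lemma \ref{energy} (ii). Lemma \ref{real} then applies with
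\[
H=N\cM(F^2)+N\big(\rho^{1/\nu'}+\lambda^{-1/m}R_0^{-2}\big)\big(\cM(U^{2\nu})\big)^{1/\nu}.
\]
If $U\in L_p$, $\rho$ is small, and $\lambda$ is large, the maximal function theorem yields $\|U\|_{L_p}\le N\|F\|_{L_p}$.

When $A=A(t)$, the first decomposition works for all $r$ with $H=N\cM(F^2)$. In that case $U\in L_p$ is a conclusion and need not be assumed. The method of continuity in $\cH^m_2\cap\cH^m_p$, started from the identity coefficients, now gives $U\in L_p$ in general. By density we obtain a solution and the estimate for all $F\in L_p$.

The hypotheses are preserved by transposition and time reversal. Duality therefore gives the estimate and existence for $p<2$, and then uniqueness for all $p$. Lower-order terms are absorbed by increasing $\lambda_0$. For $T<\infty$, extend the data by zero; uniqueness again follows by duality.
\end{proof}

\section{Upper bound for products of semigroups}\label{s5}

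In this section $d\geq1$, and we fix a real function $b\in L_\infty(\Omega)$. For Theorem \ref{main}, $b=0$. We call coefficients \emph{admissible} if they have the form $A_0(t)+b(x)A_1(t)$ with $n=4$ and obey \eqref{ell}. We identify $\bC^2$ with $\bR^4$, so that complex $2\times2$ systems are included. We assume the following throughout the section.

\begin{assumption}\label{hyp}
There is $p>2$ such that the $L_p$ estimate holds for all admissible coefficients which are piecewise constant in $t$ on $(0,\tau)$ for every $\tau<1$.
\end{assumption}

By interpolation we may decrease $p$, and so we assume that $W^1_2(\Omega)\subset L_p(\Omega)$.

For a matrix $A=(A^{\alpha\beta})_{|\alpha|=|\beta|=m}$ with complex \emph{scalar} entries, put
\[
\fa_A(u,\phi)=\sum_{\alpha,\beta}\langle A^{\alpha\beta}D^\beta u,D^\alpha\phi\rangle,\qquad u,\phi\in W^m_2(\Omega).
\]
Let $\cC$ be the set of uniformly positive definite matrices $A_0+b(x)A_1$ with $A_0$ and $A_1$ constant and Hermitian. For $A\in\cC$, let $L_A$ be the nonnegative self-adjoint operator in $L_2(\Omega;\bC)$ associated with $\fa_A$.

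Let $\fA$ be the algebra of formal linear combinations of nonempty products of symbols $E_A(t)$, where $A\in\cC$ and $t>0$. When $A$ is the identity matrix we write $L$ and $E(t)$. An element $T\in\fA$ defines a bounded family of operators $(T_r)_{0<r\le1}$ on $L_2(\Omega;\bC)$, by the substitution
\[
E_A(t)\mapsto\exp(-tr^{2m}L_A).
\]
For any bounded family $B$ and $\mu\in(0,1]$, set
\[
\|B\|_*=\limsup_{r\to0}\|B_r\|,\qquad(\sigma_\mu B)_r=B_{\mu r}.
\]
The seminorm $\|\cdot\|_*$ is submultiplicative and invariant under $\sigma_\mu$. The map $\sigma_\mu$ acts on $\fA$ by $E_A(t)\mapsto E_A(\mu^{2m}t)$.

We call $\Delta=E_A(s)-E_A(t)$, with $0<s<t$, a \emph{difference}. Let $\fJ_0$ be the span of all differences $\Delta$ and all products $T\Delta$ with $T\in\fA$. Let $\fJ$ be the span of all products $\Delta T$ with $T\in\fJ_0$.

Next we describe the families produced by time-dependent systems. Take admissible, piecewise constant, complex $2\times2$ coefficients $A(t,x)$ on an interval $(0,\tau')$, with ellipticity constant $\delta$. Let $S_r$ be the map $u(0)\mapsto u(\tau'r^{2m})$ for the homogeneous system with coefficients $A(r^{-2m}t,x)$ and $\lambda=0$. We define $\cI(\delta,\tau)$ to be the convex hull of the upper left entries of the families $OS_r$, where $\tau'\le\tau$ and $O$ is a constant unitary $2\times2$ matrix.

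This set consists of families of contractions and is absolutely convex. Moreover,
\begin{equation}\label{semi}
\sigma_\mu\cI(\delta,\tau)\subset\cI(\delta,\mu^{2m}\tau),\qquad
\cI(\delta,\tau_1)\,\cI(\delta,\tau_2)\subset\cI(\delta,\tau_1+\tau_2).
\end{equation}
For the second inclusion, note that $\diag(1,0)$ is the mean of the unitary matrices $\diag(1,\pm1)$. A unitary matrix can be moved to the left of $S_r$ by conjugating the coefficients, and this preserves $\delta$. Finally, for every $T\in\fA$ we have $\ep T\in\cI(\delta,1)$ when $\ep$ and $\delta$ are small.

Assumption \ref{hyp} is used only in the following lemma. It limits the energy that a solution can carry to a much smaller scale.

\begin{lemma}\label{decay}
Let $\gamma_0=m(1/2-1/p)$. For any $\delta>0$ and any differences $\Delta,\Delta'$, there is $N$ such that
\[
\|\sigma_\mu(\Delta')B\Delta\|_*\le N\mu^{\gamma_0}\qquad\text{for all }B\in\cI(\delta,2),\ \mu\in(0,1].
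\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For each $\delta$ there are $\tau_*,N>0$ such that \eqref{Ep} holds on time intervals of length at most $\tau_*$, with the same $N$, for all piecewise constant admissible coefficients with ellipticity constant $\delta$. Otherwise we could find such coefficients on intervals of length at most $2^{-j-1}$ for which the best constant exceeds $j$. Place the $j$th of them in $(1-2^{-j},1-2^{-j-1})$ and use the identity coefficients elsewhere. Data supported in the $j$th interval produce a solution which vanishes before that interval. This contradicts Assumption \ref{hyp}.

\emph{Step 2.} By convexity, it suffices to bound $\Delta'_{\mu r}S_r\Delta_r$ on $L_2(\Omega;\bC^2)$ for small $r$. Write $\Delta=E_A(s)-E_A(t)$, $\Delta'=E_{A'}(s')-E_{A'}(t')$, and $\chi=1/2-1/p$. Let $\|g\|_{L_2}=1$ and $\tau_0=sr^{2m}/2$. For $0<\tau<\tau_0$, put
\[
\varphi(\tau)=\big(e^{-(\tau+\tau_0)L_A}-e^{-(\tau-\tau_0+tr^{2m})L_A}\big)g .
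\]
The spectral theorem and the Gagliardo--Nirenberg inequality give
\[
|\langle\varphi(\tau),w\rangle|\le Nr^m\|D^mw\|_{L_2},\qquad\|\varphi(\tau)\|_{L_p}\le Nr^{-d\chi}.
\]
Given $w\in W^m_{p'}(\Omega)$ of norm one, extend it to $\bR^d$ and mollify it at scale $r$ with a kernel whose moments of orders $1,\dots,m$ vanish. The result $w_1$ satisfies $\|w-w_1\|_{L_{p'}}\le Nr^m$ and $\|D^mw_1\|_{L_2}\le Nr^{-d\chi}$. Hence $|\langle\varphi(\tau),w\rangle|\le Nr^{m-d\chi}$. By the Hahn--Banach theorem, $\varphi/\tau_0=\sum_\alpha D^\alpha f_\alpha$ on $(0,\tau_0)\times\Omega$ in the sense of the weak formulation, with
\[
\sum_\alpha\|f_\alpha\|_{L_p}\le Nr^{-(d+2m)\chi}.
\]

The solution with coefficients $A$, this right-hand side, and zero initial value is $\tau\varphi(\tau)/\tau_0$. At time $\tau_0$ it equals $\Delta_rg$. Continue it with zero right-hand side, first with the coefficients of $S_r$, and then with $A'$ for a time $t'r^{2m}$. The last piece is $v(\tau)=e^{-\tau L_{A'}}S_r\Delta_rg$. By Step 1,
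\begin{equation}\label{vLp}
\|D^mv\|_{L_p((0,t'r^{2m})\times\Omega)}\le Nr^{-(d+2m)\chi}.
\end{equation}

\emph{Step 3.} Let $I=(0,t'(\mu r)^{2m})$. Divide $\bR^d$ into cubes $C_i$ of side $r$, indexed by $i\in\mathbb Z^d$, and suppose that $g$ is supported in $C_j$. By \eqref{vLp} and H\"older's inequality,
\[
\|D^mv\|_{L_2(I\times(C_i\cap\Omega))}\le N\mu^{2m\chi}.
\]
On the other hand, $v$ is the difference of the final pieces of two solutions of homogeneous systems. Both start from $g$ and run for a time at most $Nr^{2m}$. By Lemma \ref{energy} (iv), the same norm is at most $Ne^{-|i-j|}$. Taking the geometric mean of the two bounds and using Schur's test, we get for all $g$
\[
\|D^mv\|_{L_2(I\times\Omega)}\le N\mu^{m\chi}\|g\|_{L_2}.
\]
Finally, $\|\Delta'_{\mu r}v(0)\|_{L_2}\le N\|D^mv\|_{L_2(I\times\Omega)}$ by the spectral theorem.
\end{proof}

The next lemma is the amplification step. Only the norm of $T$ matters in it, however large the coefficients in the expression of $T$ may be.

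\begin{lemma}\label{amplify}
Let $T\in\fA$ and $\|T\|_*<1$. For every $\ep>0$ there are $\delta>0$ and $T'\in\cI(\delta,1)$ such that $\|T-T'\|_*\le\ep$.
\end{lemma}

\begin{proof}
Restrict $r$ to an interval $(0,r_*]$ on which $\|T_r\|\le1$, and give families the norm $\sup_r\|B_r\|$. Let $\fB$ be the closure of the set of bounded families with $\sup_r\|r^mD^mB_r\|<\infty$. It contains the families defined by $\fA$, and their adjoints.

For a bounded continuous function $\varphi$ on $[0,\infty)$, write $\varphi(L_A)$ for the family $\varphi(r^{2m}L_A)$. Since $\|L_A^{1/2}u\|_{L_2}$ is comparable to $\|D^mu\|_{L_2}$, left multiplication by $\varphi(L_A)$ preserves $\fB$. If $\varphi_j\to\varphi$ boundedly and locally uniformly, then $(1+y)^{-1/2}(\varphi_j-\varphi)(y)\to0$ uniformly. Hence $\varphi_j(L_A)\to\varphi(L_A)$ strongly on $\fB$.

Let $\cG_0$ be the set of finite products of constant unitary matrices and matrices
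\[
\diag(e^{-zL_A},e^{-z'L_A}),\qquad A\in\cC,\quad\re z>0,\quad\re z'>0 .
\]
The coefficients $\diag(zA,z'A)$ are strongly elliptic. Thus every entry of an element of $\cG_0$ with at least one factor of the second kind belongs to $\cI(\delta,1)$ for some $\delta$. The elements of $\cG_0$ act as contractions on the space $\fB^2$ of columns. Their strong closure $\cG$ is a semigroup.

Let $\cW$ be the group generated by the families $e^{itL_A}$ and the scalars of modulus one. Letting $z\to0$ and $z'\to-it$, we see that $\diag(1,W)\in\cG$ for $W\in\cW$. Put
\[
Y(B)=\begin{pmatrix}0&-B^*\\B&0\end{pmatrix}.
\]
For $W\in\cW$ and $\tau\in\bR$,
\[
e^{\tau Y(W)}=\begin{pmatrix}1&0\\0&W\end{pmatrix}
\begin{pmatrix}\cos\tau&-\sin\tau\\ \sin\tau&\cos\tau\end{pmatrix}
\begin{pmatrix}1&0\\0&W^{-1}\end{pmatrix}\in\cG .
\]
The map $Y$ is real linear. By the Lie product formula, $e^{Y(B)}\in\cG$ for all $B$ in the linear span of $\cW$.

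On $[0,\infty)$, the function $e^{-ty}$ is a bounded and locally uniform limit of finite linear combinations of functions $e^{i\tau y}$. Therefore every $B\in\fA$ is the strong limit of a bounded sequence $B_j$ in the span of $\cW$, with $B_j^*\to B^*$ strongly as well. From the exponential series we conclude that $e^{Y(B)}\in\cG$ for all $B\in\fA$.

Choose a real polynomial $q$ with $|q(y^2)-y^{-1}\arcsin y|\le\ep/3$ on $(0,1]$, and take $B=Tq(T^*T)$. With $|T|=(T^*T)^{1/2}$, the lower left entry of $e^{Y(B)}$ is
\[
T\,\frac{\sin\big(|T|q(|T|^2)\big)}{|T|},
\]
which is within $\ep/3$ of $T$. Since $T^*\in\fB$, we can choose $s>0$ such that $TE(s)$ is within $\ep/3$ of $T$. Finally, choose $S\in\cG_0$ whose action on the column $(E(s),0)$ is within $\ep/3$ of that of $e^{Y(B)}$. The lower left entry of $S\diag(E(s),E(s))$ is the required $T'$.
\end{proof}

Fix $\theta\in(0,1/2]$ and a finite set $\cF\subset\fJ$, and write $\sigma=\sigma_\theta$. A \emph{word of length $k$} is a product
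\begin{equation}\label{word}
W=\sigma^{l_k}(S_k)\cdots\sigma^{l_1}(S_1),\qquad S_i\in\cF,
\end{equation}
with integers $0\le l_1<\dots<l_k$. Its \emph{span} is $\ell(W)=l_k-l_1$. Set
\[
\varrho_k=\sup\{e^{-\ell(W)}\|W\|_*:\ W\text{ is a word of length }k\}.
\]

\begin{proposition}\label{upper}
Under Assumption \ref{hyp}, $\varrho_k^{1/k}\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Multiplying the elements of $\cF$ by a small constant, we may assume that $\cF\subset\cI(\delta_0,1)$ for some $\delta_0$. Since $\varrho_{j+k}\le\varrho_j\varrho_k$, the limit $\varrho=\lim\varrho_k^{1/k}$ exists. Suppose that $\varrho>0$. Then $\varrho_K>0$ for all $K$.

Fix $K$. By a \emph{block} we mean a word of length $K$ with $l_1=0$. For a block $W$, put
\[
\nu(W)=\min\{1,2\varrho_Ke^{\ell(W)}\},\qquad T=W/\nu(W).
\]
Only finitely many blocks have $\nu(W)<1$, and for them $\|T\|_*\le1/2$. First choose $\ep\in(0,1)$ such that $\ep T\in\cI(\delta,1)$ for all of these blocks and all small $\delta$. Then, by Lemma \ref{amplify}, fix $\delta\le\delta_0$ so small that each of them also has an approximation $T'\in\cI(\delta,1)$ with $\|T-T'\|_*\le\ep$. For the other blocks, set $T'=T=W$. In all cases define
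\[
T(z)=T'+z(T-T'),\qquad z\in\bC .
\]
Then $T(1)=T$, and $\|T(z)\|_*\le2$ for $|z|\le1/\ep$. If $\nu(W)<1$ and $|z|\le\ep$, then
\[
T(z)=(1-z)T'+(z/\ep)\,\ep T\in3\,\cI(\delta,1).
\]

Now let $W$ be a word of length $JK+2$ and span $\ell\geq JK$. We may assume that $l_1=0$. Setting aside its first and last factors, we write
\[
W=\sigma^\ell(S')\,\sigma^{k_J}(W_J)\cdots\sigma^{k_1}(W_1)\,S
\]
with blocks $W_j$ and $S,S'\in\cF$. Consider the polynomial
\[
P(z)=\sigma^\ell(S')\,\sigma^{k_J}(T_J(z))\cdots\sigma^{k_1}(T_1(z))\,S .
\]
For $|z|=1/\ep$ we have $\|P(z)\|_*\le2^J$. For $|z|=\ep$, the product of the $J$ middle factors belongs to $3^J\cI(\delta,2)$, by \eqref{semi} and because $\sum_{l\ge0}\theta^{2ml}\le2$. Every term of $S$ and $S'$ begins and ends with a difference. Lemma \ref{decay} therefore gives
\[
\|P(z)\|_*\le N3^J\theta^{\gamma_0\ell}\qquad\text{for }|z|=\ep,
\]
with $N$ independent of $J$ and $W$.

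By the three circles theorem, applied after composing $P$ with linear functionals dominated by $\|\cdot\|_*$, we obtain $\|P(1)\|_*\le N3^J\theta^{\gamma_0\ell/2}$. Since $W=P(1)\prod_j\nu(W_j)$ and $\sum_j\ell(W_j)\le\ell$,
\[
e^{-\ell}\|W\|_*\le N(6\varrho_K)^J\theta^{\gamma_0JK/2}.
\]
Take the supremum over $W$ and let $J\to\infty$. This gives $\varrho\le\theta^{\gamma_0/2}(6\varrho_K)^{1/K}$. Letting $K\to\infty$, we arrive at $\varrho\le\theta^{\gamma_0/2}\varrho$, a contradiction.
\end{proof}

\section{Operators with constant coefficients in graph domains}\label{s6}

In Sections \ref{s6} and \ref{s7} we take $b=0$ and $d\ge2$. For $\psi:\bR^{d-1}\to\bR$ with $\psi(0)=0$ and $\Lip\psi\le1$, set
\[
\Omega^\psi=\{x_d>\psi(x')\},\qquad\psi_r(x')=\psi(rx')/r,\qquad Z_rf(x)=f(rx).
\]
An element of $\fA$ acts on functions on $\Omega^\psi$ through $E_A(t)=e^{-tL_A}$, where $L_A$ is now defined in $\Omega^\psi$. The dilation $Z_r$ takes functions on $\Omega^\psi$ to functions on $\Omega^{\psi_r}$, and
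\begin{equation}\label{scal}
Z_r\,\sigma_r(T)=T\,Z_r .
\end{equation}

We need spaces which contain the polynomials. For $R\ge1$, let
\[
\omega_R(x)=\exp\big(-(R^2+|x|^2)^{1/4}\big),\qquad\omega=\omega_1 .
\]
For $s\in\bR$, let $\cX^s$ and $\cV^s$ be the spaces of functions on $\Omega^\psi$ with the norms $\|\omega^sf\|_{L_2}$ and $\sum_{k\le m}\|\omega^sD^kf\|_{L_2}$. We write $\cX=\cX^1$ and $\|f\|=\|\omega f\|_{L_2}$. To compare functions on different domains, we extend them by zero.

Each $\omega_R$ is comparable to $\omega$, and $|D^k\omega_R|\le NR^{-1/2}\omega_R$ for $1\le k\le m$. Let $B$ be a constant matrix which is \emph{accretive}, that is, $B+B^*$ is positive definite. By the interpolation inequality, for $R$ large,
\[
\re\big(\tfrac12\langle u,\omega_R^{2s}u\rangle+\fa_B(u,\omega_R^{2s}u)\big)\ge c\|u\|^2_{\cV^s}.
\]
By the Lax--Milgram lemma, $1+L_B$ is then an isomorphism of $\cV^s$ onto the antidual of $\cV^{-s}$. For the same reason, if $A\in\cC$, then $E_A(t)$ is an analytic semigroup on $\cX^s$ with norm at most $Ne^{t/2}$, and it maps $\cX^s$ boundedly into $\cV^s$. For $s>0$ it fixes the elements of $\cP_{m-1}$, so $\fJ_0$ annihilates them.

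\begin{lemma}\label{cont}
Let $\psi_j\to\psi$ locally uniformly and $T\in\fA$. Let $f_j$ and $f$ be functions on $\Omega^{\psi_j}$ and $\Omega^\psi$, with $f_j\to f$ weakly in $\cX$. Then $Tf_j\to Tf$ weakly in $\cX$ and strongly in $L_{2,\mathrm{loc}}$. Moreover, $\|Z_rTf_j-Z_rTf\|\to0$ for every $r<1$.

If in addition $(\Omega-x_j)/r_j$ coincides with $\Omega^{\psi_j}$ in $B_{R_j}$, where $r_j\to0$ and $R_j\to\infty$, then
\begin{equation}\label{lsc}
\|T\|_{L_2(\Omega^\psi)\to L_2(\Omega^\psi)}\le\|T\|_* .
\end{equation}
\end{lemma}

\begin{proof}
For the first part it suffices to take $T=E_A(t)$. The functions $u_j(t)=E_A(t)f_j$ are bounded in the weighted energy space. Any weak limit satisfies the weak formulation in $\Omega^\psi$ for test functions in $C_0^\infty(\bR^{d+1})$, with initial value $f$. By uniqueness it equals $E_A(t)f$. The identity
\[
\langle u_j(t),\phi\rangle=\langle f_j,\phi\rangle-\int_0^t\fa_A(u_j,\phi)\,d\tau
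\]
gives weak convergence for each $t$. Since $u_j(t)$ is bounded in $\cV^1$ and the domains are uniformly Lipschitz, the convergence is strong in $L_{2,\mathrm{loc}}$. The assertion about $Z_r$ follows because $\omega(x/r)/\omega(x)\to0$ as $|x|\to\infty$.

Without weights, the same argument gives weak convergence in $L_2$ for the domains $(\Omega-x_j)/r_j$. On such a domain $T$ is unitarily equivalent to $T_{r_j}$ on $\Omega$. This proves \eqref{lsc}.
\end{proof}

We now study which functions can be reached from a given $h$ by elements of $\fJ_0$. The first observation is that non-Hermitian operators come for free.

\begin{lemma}\label{inv}
Let $h\in\cV^s$, and let $M$ be the closure of $\fJ_0h$ in $\cX^s$. Let $v\in(M+\bC h)\cap\cV^s$. Let $B$ and $B'$ be constant matrices, with $B$ accretive. Then the solution $u\in\cV^s$ of
\[
\langle u,\phi\rangle+\fa_B(u,\phi)=\fa_{B'}(v,\phi),\qquad\phi\in\cV^{-s},
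\]
belongs to $M$.
\end{lemma}

\begin{proof}
Let $M^\perp$ be the set of $w\in\cV^{-s}$ which annihilate $M$. For $A\in\cC$, the space $M$ is invariant under $E_A(t)$ and contains $h-E_A(t)h$. Taking Laplace transforms, we see that $v_\tau=(1+\tau L_A)^{-1}v$ satisfies $v_\tau-v\in M$ for $\tau>0$. Thus
\[
\fa_A(v_\tau,w)=\tau^{-1}\langle v-v_\tau,w\rangle=0,\qquad w\in M^\perp .
\]
The function $z=v_\tau-v$ satisfies $\langle z,\phi\rangle+\tau\fa_A(z,\phi)=-\tau\fa_A(v,\phi)$. Taking $\phi=\omega^{2s}z$ shows that, as $\tau\to0$, $z$ stays bounded in $\cV^s$ and tends to zero in $\cX^s$. Therefore
\begin{equation}\label{orth}
\fa_A(v,w)=0\qquad\text{for all }v\in(M+\bC h)\cap\cV^s,\ w\in M^\perp .
\end{equation}
By linearity, \eqref{orth} holds for every complex matrix $A$.

Let $B_\tau=(1-\tau)I+\tau B$ for $0\le\tau\le1$. By \eqref{orth}, the operators $1+L_{B_\tau}$ map $M\cap\cV^s$ into the space of functionals vanishing on $M^\perp$. They are uniformly bounded below.

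For $\tau=0$ this map is onto. Indeed, let $F$ vanish on $M^\perp$, and let $w_0\in\cX^{-s}$ annihilate $M$. Then $w=(1+L)^{-1}w_0$ lies in $M^\perp$, so $\langle(1+L)^{-1}F,w_0\rangle=F(w)=0$. By the Hahn--Banach theorem, $(1+L)^{-1}F\in M$.

By the method of continuity, the map is onto for $\tau=1$. Since $\fa_{B'}(v,\cdot)$ vanishes on $M^\perp$, the lemma follows.
\end{proof}

Let $a\in W^m_2(0,\infty)$ be defined by
\begin{equation}\label{profile}
\int_0^\infty\big(a\bar\phi+a^{(m)}\bar\phi^{(m)}\big)\,ds=\bar\phi^{(m-1)}(0),\qquad\phi\in W^m_2(0,\infty).
\end{equation}
This function is real, nonzero, and smooth, and it decays exponentially with its derivatives. We now create boundary layers with this profile.

\begin{proposition}\label{layer}
Let $h\in\cV^2$, and let $M$ be the closure of $\fJ_0h$ in $\cX^4$. Let $|\gamma|=m-1$ and $g(x')=D^\gamma h(x',\psi(x'))$. Then for every $r>0$ and every $\eta\in C_0^\infty(\bR^{d-1})$ with zero integral,
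\[
a\Big(\frac{x_d-\psi(x')}r\Big)\,(\eta*g)(x')\in M .
\]
\end{proposition}

\begin{proof}
Besides $x$ we use the coordinates $(x',s)$, where $s=x_d-\psi(x')$. Fix $\zeta\in\bR^{d-1}$. Let $D_\zeta=\sum_{j<d}\zeta_jD_j$, and let $\partial_\zeta=D_\zeta+(D_\zeta\psi)D_d$ be the derivative in the direction $\zeta$ at fixed $s$. Consider the null Lagrangian
\[
\fn(v,w)=\langle D_dv,D_\zeta w\rangle-\langle D_\zeta v,D_dw\rangle
=\langle\partial_sv,\partial_\zeta w\rangle-\langle\partial_\zeta v,\partial_sw\rangle .
\]
If $w$ is smooth in $(x',s)$ and has bounded support, integration by parts gives
\begin{equation}\label{null}
\fn(v,w)=-\int_{\{s=0\}}v\,\partial_\zeta\bar w\,dx' .
\end{equation}
In particular, $\fn(v,\cdot)$ depends only on the trace of $v$.

Write $\tilde u=D_d^{m-1}u$. For $\kappa,\nu\in[0,1]$, set
\[
\fb_{\kappa,\nu}(u,\phi)=\langle u,\phi\rangle+r^{2m}\langle D_d^mu,D_d^m\phi\rangle+\kappa\langle D\tilde u,D\tilde\phi\rangle+\nu\langle D^mu,D^m\phi\rangle .
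\]
Let $v$ be the product of $D^\gamma h$ and a smooth function of $s$ which equals one near $0$ and vanishes for $s\ge1$. We study the problem
\begin{equation}\label{visc}
\fb_{\kappa,\nu}(u,\phi)+\fn(\tilde u,\tilde\phi)=\fn(v,\tilde\phi).
\end{equation}
The right-hand side equals $\fn(D^\gamma h,\tilde\phi)$, which has the form $\fa_{B'}(h,\phi)$. For $\nu>0$ the left-hand side has the form $\langle u,\phi\rangle+\fa_B(u,\phi)$ with $B$ accretive, since the matrix of $\fn$ is real and antisymmetric. By Lemma \ref{inv}, the solution $u_{\kappa,\nu}\in\cV^4$ belongs to $M$. We let first $\nu\to0$ and then $\kappa\to0$.

\emph{Step 1: a uniform estimate.} We use the weight $\varpi(x')=\omega_R(x',0)^4$, which does not depend on $x_d$. We have $\omega^4\le N\varpi$ everywhere, and $\varpi\le N\omega^2$ for $0<s<1$. Hence $\varpi v$ and $\varpi Dv$ are in $L_2(\Omega^\psi)$, and $\varpi g\in L_2(\bR^{d-1})$. Put
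\[
\cE(u)=\|\varpi u\|_{L_2}^2+r^{2m}\|\varpi D_d^mu\|_{L_2}^2 .
\]
By one-dimensional inequalities, $\cE(u)^{1/2}$ controls the $L_2$ norms of $\varpi\tilde u$ and of its trace. Also
\[
\re\fn(\tilde u,\varpi^2\tilde u)=\re\langle D_d\tilde u,\tilde uD_\zeta\varpi^2\rangle,
\]
and $|D^k\varpi|\le NR^{-1/2}\varpi$. We can therefore fix $R$, independently of $\kappa$ and $\nu$, so that
\begin{multline}\label{coer}
2\re\big(\fb_{\kappa,\nu}(u,\varpi^2u)+\fn(\tilde u,\varpi^2\tilde u)\big)\\
\ge\cE(u)+\kappa\|\varpi D\tilde u\|_{L_2}^2+\nu\|\varpi D^mu\|_{L_2}^2 .
\end{multline}
For $\nu>0$, \eqref{visc} thus has a solution with $\varpi u\in W^m_2$, for test functions with $\phi/\varpi\in W^m_2$. By uniqueness in $\cV^4$, it is $u_{\kappa,\nu}$.

\emph{Step 2: the limit $\nu\to0$.} Fix $\kappa>0$. We have
\[
|\fn(v,\varpi^2\tilde u)|\le N\big(\|\varpi D\tilde u\|_{L_2}+\|\varpi\tilde u\|_{L_2}\big).
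\]
So the right-hand side of \eqref{coer} is bounded for $u=u_{\kappa,\nu}$, uniformly in $\nu$. Let $u_\kappa$ be a weak limit point. Since $M$ is weakly closed, $u_\kappa\in M$.

This function satisfies \eqref{visc} with $\nu=0$ for all $\phi\in W^m_2(\Omega^\psi)$ with bounded support in $x'$. The identity extends to all $\phi$ for which $\phi/\varpi$ and $D\tilde\phi/\varpi$ are in $L_2$. To see this, cut $\phi$ off in $x'$, replace it by $\phi(x',x_d+\tau)$ with small $\tau>0$, and mollify.

\emph{Step 3: the limit $\kappa\to0$.} Integrating $v$ in $s$ from infinity $m-1$ times, we get a function $w$ with $\tilde w=v$ and $\cE(w)<\infty$. The difference $z=u_\kappa-w$ satisfies
\[
\fb_{\kappa,0}(z,\phi)+\fn(\tilde z,\tilde\phi)=-\fb_{\kappa,0}(w,\phi).
\]
Take $\phi=\varpi^2z$. By \eqref{coer}, $\cE(z)+\kappa\|\varpi D\tilde z\|^2_{L_2}$ is bounded uniformly in $\kappa$. Let $u\in M$ be a weak limit point of $u_\kappa$. The traces of $\tilde u_\kappa$ also converge weakly.

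We test with $\phi=\phi_1(s)\phi_2(x')$, where $\phi_1$ and $\phi_2$ are smooth with bounded support. By \eqref{null},
\[
\fb_{0,0}(u,\phi)=-\bar\phi_1^{(m-1)}(0)\int y\,\partial_\zeta\bar\phi_2\,dx',\qquad y:=g-\tilde u|_{s=0}.
\]
Comparing this with \eqref{profile}, we find $u=r^{-m}a(s/r)\,\partial_\zeta y$. Taking the trace of $\tilde u$ gives
\[
g-y=c\,\partial_\zeta y,\qquad c=r^{1-2m}a^{(m-1)}(0).
\]
Here $c>0$, by \eqref{profile} with $\phi=a$. Since $\varpi y\in L_2$ and $\varpi$ decays subexponentially,
\[
y=\int_0^\infty e^{-t}g(\cdot-ct\zeta)\,dt .
\]
We have shown that $a(s/r)(g-y)\in M$.

\emph{Step 4.} Replacing $\zeta$ by $\zeta/(c\mu)$, we obtain
\[
\int_0^\infty e^{-\mu t}\,a(s/r)\big(g-g(\cdot-t\zeta)\big)\,dt\in M\qquad\text{for all }\mu>0 .
\]
The map $t\mapsto a(s/r)(g-g(\cdot-t\zeta))$ is continuous with values in $\cX^4$ and grows subexponentially. By the uniqueness theorem for the Laplace transform in $\cX^4/M$, its values lie in $M$. It remains to take $t=1$ and integrate against $\eta(\zeta)\,d\zeta$.
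\end{proof}

\section{Lower bound for products of semigroups}\label{s7}

Let $\cP$ be the space of real homogeneous polynomials $P$ of degree $m$ with $D_d^mP=0$, and put $|P|=|D^mP|$. For a constant $c_0>0$ chosen below, let $\cK_\psi$ be the set of real functions on $\Omega^\psi$ of the form
\[
f=P+e+P_0,\qquad P\in\cP,\quad|P|=1,\quad\|e\|\le c_0,\quad P_0\in\cP_{m-1}.
\]
For $\theta\in(0,1/2]$, set
\[
Gf=\theta^{-m}Z_\theta E(1-\theta^{2m})f .
\]
This is a function on $\Omega^{\psi_\theta}$. By \eqref{scal},
\begin{equation}\label{passive}
Z_\theta E(1)f=\theta^mE(1)Gf .
\end{equation}
Finally, for a unit vector $\xi\in\bR^{d-1}$, let $f_\xi(x)=a(x_d)\,\xi\cdot x'$ for $x_d>0$, and $f_\xi=0$ elsewhere.

The next lemma shows that functions in $\cK_\psi$ are nondegenerate and remain so at smaller scales. It also shows that a boundary layer close to $f_\xi$ produces such a function.

\begin{lemma}\label{cone}
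There are $c_0,c_1,\eta_0\in(0,1)$ and $\theta\in(0,1/2]$, depending only on $d$ and $m$, such that the following hold whenever $\Lip\psi\le\eta_0$.
\begin{enumerate}
\item[(a)] If $f\in\cK_\psi$ and $h=E(1)f$, then $\|h\|\ge c_1$, and $D^{m-1}h$ is not constant on $\partial\Omega^\psi$.
\item[(b)] If $f\in\cK_\psi$, then $Gf\in c\,\cK_{\psi_\theta}$ for some $c\ge c_1$.
\item[(c)] If $f$ is real and $\|f-f_\xi\|\le\eta_0$ for some $\xi$, then $G(f-E(1)f)\in c\,\cK_{\psi_\theta}$ for some $c\ge c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the half space, $\psi=0$. For $P\in\cP$, tangential integration by parts gives $\fa_I(P,\cdot)=0$. Hence $E(t)P=P$ and $GP=P$.

For real $f\in\cX$, let $v=E(1-\theta^{2m})f$. All the functions $L^jv$ are controlled in $\cX$ by $\|f\|$. By elliptic regularity up to a flat boundary \cite{Agm},
\[
\|v\|_{C^{m+1}(\overline{B_1}\cap\{x_d\ge0\})}\le N\|f\| .
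\]
One of the natural boundary conditions is $D_d^mv=0$. Thus the term of degree $m$ in the Taylor expansion of $v$ at the origin, which we call $\Pi f$, belongs to $\cP$. We claim that
\begin{equation}\label{taylor}
|\Pi f|\le N_0\|f\|,\qquad\inf_{P_0\in\cP_{m-1}}\|Gf-\Pi f-P_0\|\le N_0\theta\|f\|,
\end{equation}
with $N_0$ independent of $\theta$. For $|x|\le1/\theta$, Taylor's formula bounds the remainder by $N\theta|x|^{m+1}\|f\|$. The region $|x|>1/\theta$ contributes at most
\[
N\theta^{-m-d/2}\sup_{|x|\ge1}\frac{\omega(x/\theta)}{\omega(x)}\,\|f\|\le N\theta\|f\| .
\]

(a) We may drop $P_0$ and prove the lower bound for the distance from $h$ to $\cP_{m-1}$. Suppose that the assertion fails for arbitrarily small $c_0$, $c_1$, and $\Lip\psi$. By Lemma \ref{cont}, we get a sequence $h_j$, bounded in $\cV^1$, which converges locally to some $P\in\cP$ with $|P|=1$. The distance from $h_j$ to $\cP_{m-1}$ cannot tend to zero, since $P\notin\cP_{m-1}$.

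In the coordinates $(x',s)$, the functions $D^{m-1}h_j$ converge weakly in $W^1_2$ on bounded sets. So their traces converge weakly to $D^{m-1}P(x',0)$. This limit is not constant, because $P\ne0$ and $D_d^mP=0$. Hence the traces are not constant for large $j$, a contradiction. We fix $c_0\le1/(2N_0)$ for which (a) holds.

(b) Require that $N_0\theta\le1/4$. In the half space, $G(P+e)$ is within $c_0/4$ of $P+\Pi e+\cP_{m-1}$ by \eqref{taylor}, and $|P+\Pi e|\ge1/2$. So (b) holds for $\psi=0$ with $c\ge1/2$, and with $c_0/2$ in place of $c_0$ in the conclusion. Bounded sets in $\cX$ are weakly compact. Arguing by contradiction with Lemma \ref{cont}, we obtain (b) when $\Lip\psi$ is small.

(c) Let $L_0$ be the self-adjoint operator in $L_2(0,\infty)$ given by the form $\int|u^{(m)}|^2$ on $W^m_2(0,\infty)$. From the weak formulation in the half space,
\[
E(t)f_\xi=(e^{-tL_0}a)(x_d)\,\xi\cdot x' .
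\]
Let $a_\theta=e^{-(1-\theta^{2m})L_0}(1-e^{-L_0})a$, and let $\mu_a$ be the spectral measure of $a$ with respect to $L_0$. By \eqref{profile},
\[
|\Pi(f_\xi-E(1)f_\xi)|=a_\theta^{(m-1)}(0)\ge\int(1+y)e^{-y}(1-e^{-y})\,d\mu_a(y)=:c_2 .
\]
Here $c_2>0$, because $L_0$ is injective. By \eqref{taylor}, we can fix $\theta$ so small that (c) holds for $\psi=0$ and $f=f_\xi$, with $c\ge c_2$ and with $c_0/2$ in place of $c_0$. Lemma \ref{cont} then gives (c) for small $\eta_0$.
\end{proof}

The lack of flatness enters only through the following lemma.

\begin{lemma}\label{restart}
There is $\ep_0=\ep_0(d,m)\in(0,\eta_0]$ with the following property. Suppose that $\Lip\psi\le\ep_0$, that $\psi$ is not affine, and that $f\in\cK_\psi$. Then there are $T\in\fJ_0$ preserving real functions, an integer $j\ge1$, and a unit vector $\xi$ such that
\begin{equation}\label{hit}
\|Z_{\theta^j}TE(1)f-f_\xi\|<\eta_0 .
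\end{equation}
\end{lemma}

\begin{proof}
Let $\ep_0\le1/2$ and $h=E(1)f\in\cV^1$. For $c\in\bR^{d-1}$ with $|c|\le\ep_0$, consider the shear $y=(x'-x_dc,x_d)$. It maps $\Omega^\psi$ onto a graph domain $\Omega^{\varphi}$ with $\Lip\varphi\le2\ep_0$, and it preserves the classes $\cC$ and $\fJ_0$.

By Lemma \ref{cone} (a), some $D_x^\gamma h$ with $|\gamma|=m-1$ is not constant on the boundary. We claim that, for a suitable $c$, its trace is not an affine function of $y'=x'-c\psi(x')$. If it is not affine in $x'$, take $c=0$. Otherwise it equals $k\cdot x'+k_0$ with $k\ne0$, and we take $c$ to be a small positive multiple of $k$. Suppose that
\[
k\cdot x'+k_0=k'\cdot(x'-c\psi(x'))+k_0' .
\]
Since $\psi$ is not affine, $k'\cdot c=0$. Then $k'=k$, which contradicts $k\cdot c>0$. The claim is proved.

The derivative $D_x^\gamma$ is a linear combination of $y$-derivatives of order $m-1$. Hence one of the latter has a trace $g(y')$ which is not affine.

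Next, we choose a real $\eta\in C_0^\infty(\bR^{d-1})$ with zero integral such that $w=\eta*g$ satisfies $w(0)=0$ and $\xi:=Dw(0)$ is a unit vector. If this were impossible, each functional $\eta\mapsto D_i(\eta*g)(0)$ would be a linear combination of $\int\eta$ and $(\eta*g)(0)$. That is, $D_ig=k_ig+k_i'$ with real constants. If some $k_i\neq0$, then $g$ is constant, because it grows subexponentially. If all $k_i=0$, then $g$ is affine. Both cases are excluded.

In the $y$ coordinates $h$ belongs to $\cV^2$, and convergence in $\cX^4$ there implies convergence in $\cX^8$ in the $x$ coordinates. By Proposition \ref{layer}, the function
\[
F_r(x)=r^{-1}a\big((y_d-\varphi(y'))/r\big)\,w(y')
\]
lies in the closure of $\fJ_0h$ in $\cX^8$. For $r\le1/64$, the map $Z_r:\cX^8\to\cX$ is bounded. So $Z_rF_r$ lies in the closure of $Z_r\fJ_0h$ in $\cX$.

On $\Omega^{\psi_r}$ we have
\[
Z_rF_r(x)=a\big(x_d-\varphi_r(y')\big)\,w(ry')/r .
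\]
Since $|D^2w(y')|\le N_w\exp(4|y'|^{1/2})$, the function $w(ry')/r-\xi\cdot y'$ tends to zero in $\cX$ as $r\to0$. Moreover, $a$ is bounded and Lipschitz, and $|\varphi_r(y')|+|y'-x'|\le N\ep_0|x|$. The domain $\Omega^{\psi_r}$ differs from the half space only where $|x_d|\le\ep_0|x'|$. Therefore
\[
\limsup_{r\to0}\|Z_rF_r-f_\xi\|\le N(d,m)\,\ep_0^{1/2}.
\]
Choose $\ep_0$ so that the right-hand side is less than $\eta_0$, and take $r=\theta^j$ with $j$ large. This gives \eqref{hit} for some $T\in\fJ_0$. Since $h$ and $f_\xi$ are real, we may replace $T$ by the mean of $T$ and its complex conjugate, which also belongs to $\fJ_0$.
\end{proof}

For $\ep>0$, let $\Psi_\ep$ be the set of $\psi$ with $\psi(0)=0$ and $\Lip\psi\le\ep_0$ whose uniform distance on $\{|x'|\le1\}$ from the affine functions is at least $\ep$. This set is compact under locally uniform convergence.

\begin{proposition}\label{lower}
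For every $\ep>0$ there are a finite set $\cF\subset\fJ$ and a constant $N_1$ with the following property. Let $\Lip\psi\le\ep_0$, and suppose that $\psi_{\theta^l}\in\Psi_\ep$ for at least $K'\ge1$ of the integers $0\le l<K$. Then there is a word $W$ as in \eqref{word}, of length at least $K'/N_1$ and span less than $K$, such that
\[
\|W\|_{L_2(\Omega^\psi)\to L_2(\Omega^\psi)}\ge e^{-N_1K}.
\]
\end{proposition}

\begin{proof}
Consider the pairs $(\psi,f)$ with $\psi\in\Psi_\ep$ and $f=P+e\in\cK_\psi$. They form a compact metrizable space if we use the weak topology for $f$. For fixed $T$, $j$, and $\xi$, condition \eqref{hit} defines an open subset, by Lemma \ref{cont}. It is not affected by adding $P_0$ to $f$. Hence finitely many pairs $(T,j)$ suffice in Lemma \ref{restart} for all $\psi\in\Psi_\ep$ and $f\in\cK_\psi$. Let $J-1$ be the largest of these $j$, and let $\cF$ consist of the corresponding elements
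\[
S=\big(E(\theta^{2mj})-E(2\theta^{2mj})\big)T .
\]

Now let $\psi$ be as in the statement. Say that $u\in L_2(\Omega^\psi)$ has \emph{amplitude $\Lambda>0$ at level $l$} if
\[
Z_{\theta^l}u=\Lambda E(1)f\qquad\text{for some }f\in\cK_{\psi_{\theta^l}} .
\]
We move to deeper levels in two ways.

If $\psi_{\theta^l}\notin\Psi_\ep$, we keep $u$. By \eqref{passive} and Lemma \ref{cone} (b), it has amplitude at least $c_1\theta^m\Lambda$ at level $l+1$.

If $\psi_{\theta^l}\in\Psi_\ep$, we choose $(T,j)$ from our finite list so that \eqref{hit} holds, and replace $u$ by $u'=\sigma^l(S)u$. Put $f'=Z_{\theta^j}TE(1)f$. By \eqref{scal} and \eqref{passive},
\[
Z_{\theta^{l+j+1}}u'=\Lambda Z_\theta E(1)(f'-E(1)f')=\theta^m\Lambda E(1)G(f'-E(1)f').
\]
By Lemma \ref{cone} (c), $u'$ has amplitude at least $c_1\theta^m\Lambda$ at level $l+j+1$.

Start at level $0$ with $u_0=E(1)f_0$, where $f_0\in\cK_\psi$ is a fixed $P$ cut off outside a large fixed ball. Then $\|u_0\|_{L_2}\le N$. Stop as soon as the level $l$ is at least $K$, so that $l<K+J$. Each step advances at most $J$ levels, so at least $K'/J$ steps are of the second kind. The final function is therefore $Wu_0$, where $W$ is a word of length at least $K'/J$ and span less than $K$. There are at most $K$ steps in all. By Lemma \ref{cone} (a),
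\[
\theta^{-ld/2}\|Wu_0\|_{L_2}\ge\|Z_{\theta^l}Wu_0\|\ge c_1(c_1\theta^m)^K .
\]
The proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{jump}}\label{s8}

We first note that $A$ satisfies the $L_p$ estimate if and only if its transpose, with time reversed, satisfies the $L_{p'}$ estimate. Thus, if all admissible coefficients satisfy the $L_p$ estimate for one $p\ne2$, then Assumption \ref{hyp} holds.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The implication (i)$\Rightarrow$(ii) was proved in Section \ref{s4}. For (ii)$\Rightarrow$(iii), take $p>2$, extend the data by zero to $t<0$, and consider $e^{-\lambda t}u$. It remains to show that Assumption \ref{hyp} with $b=0$ implies (i).

Suppose that $\Omega$ is not flat in the mean, and let $\theta$ be as in Lemma \ref{cone}. By \eqref{dens}, there are $\ep,c>0$ and arbitrarily long runs of consecutive scales in which a proportion at least $2c$ has $\beta>\ep$. Fix $K$. Discard any fixed number of scales at the top of a very long run, and divide the rest into runs of length $K$. In this way we find $x_j\in\partial\Omega$ and $r_j\to0$ such that
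\[
\beta(x_j,\theta^lr_j)>\ep\quad\text{for at least $cK$ of the integers }0\le l<K .
\]
Passing to a subsequence, we may assume that these integers do not depend on $j$. We may also assume that all $x_j$ lie well inside one member of a fixed finite family of graph charts. One chart occurs for infinitely many $K$, and we consider only those $K$.

Let $M_0\ge1$ be a Lipschitz constant for this chart. Rotate so that its axis is the $x_d$-axis, and multiply $x_d$ by $\ep_0/M_0$. A linear change of variables preserves Assumption \ref{hyp}, and we denote the new domain again by $\Omega$. Along a subsequence, $(\Omega-x_j)/r_j$ converges as in Lemma \ref{cont} to a domain $\Omega^\psi$ with $\Lip\psi\le\ep_0$. Moreover, $\psi_{\theta^l}\in\Psi_{\ep'}$ for at least $cK$ values of $l<K$, where $\ep'=\ep\ep_0/M_0$.

Take $\cF$ and $N_1$ from Proposition \ref{lower} for $\ep'$; they do not depend on $K$. By that proposition and \eqref{lsc}, there is a word $W$ of length $k\ge cK/N_1$ with
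\[
\varrho_k\ge e^{-K}\|W\|_*\ge e^{-(N_1+1)K}\ge e^{-N_1(N_1+1)k/c}.
\]
As $K\to\infty$, this contradicts Proposition \ref{upper}. The theorem is proved.

We have in fact shown that, if $\Omega$ is not flat in the mean, then for every $p>2$ the estimate \eqref{Ep} fails for some $A(t)$ as in Assumption \ref{hyp}. By the closed graph theorem, there are $f_\alpha\in L_p$ for which $u\notin L_p((0,1);W^m_p(\Omega))$. Since $u\in L_\infty((0,1);L_2(\Omega))$, the Poincar\'e inequality gives $D^mu\notin L_p$.

Finally, a convex domain which is not $C^1$ has a boundary point $x$ whose tangent cone is not a half space. At this point $\beta(x,r)$ stays bounded below as $r\to0$. The corollary is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
Suppose that the assertion is false. Then Assumption \ref{hyp} holds for this $b$. We let $\fA$ act on functions on $\bR^d$, replacing $b$ by $b_0+b_1\operatorname{sgn}x_d$. The rescaled coefficients converge to these ones boundedly and locally in measure. The proof of \eqref{lsc} therefore gives
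\[
\|T\|_{L_2(\bR^d)\to L_2(\bR^d)}\le\|T\|_* .
\]
Identity \eqref{scal} remains valid. So does Lemma \ref{inv}, with the same proof, for $B=I$ and $B'=B_0+B_1\operatorname{sgn}x_d$, since such $B'$ lie in the span of the limits of the matrices in $\cC$.

Let $h=x_d^m/m!$, and let $M$ be the closure of $\fJ_0h$ in $\cX$. Starting from $v_0=h$, define
\[
v_{i+1}=(-1)^m(1+L)^{-1}D_d^m(\operatorname{sgn}x_d\,D_d^mv_i),\qquad i=0,1 .
\]
By Lemma \ref{inv}, $v_1,v_2\in M$. These functions depend only on $x_d$. The functions $g_i=D_d^mv_i$ satisfy
\[
g_0=1,\qquad g_{i+1}=L(1+L)^{-1}(\operatorname{sgn}x_d\,g_i),
\]
where $L=(-1)^mD_d^{2m}$ on the line. Thus $g_1$ is odd, $g_2$ is even, and both are nonzero elements of $L_2(\bR)$. The function
\[
t\mapsto D_d^m(E(t)v_2)(0)=\frac1\pi\int_0^\infty e^{-t\xi^{2m}}\hat g_2(\xi)\,d\xi
\]
tends to zero at infinity and does not vanish identically. Hence $D_d^m(\Delta v_2)(0)\ne0$ for some $\Delta=E(s)-E(t)$. Approximating $v_2$ by $Th$ with $T\in\fJ_0$, we find $S=\Delta T\in\fJ$ with
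\[
z:=D_d^m(Sh)(0)\ne0 .
\]

Consider $\theta^{-m}Z_\theta S$ on the functions in $\cX$ which depend only on $x_d$, taken modulo polynomials of degree less than $m$. As in \eqref{taylor}, when $\theta\to0$ it converges in norm to the operator $f\mapsto D_d^m(Sf)(0)\,h$. This operator has rank one and the eigenvalue $z$. We can therefore fix a small $\theta$ for which the compact operator $Z_\theta S$ on $\cX$ has positive spectral radius.

Its adjoint then has an eigenvector with a nonzero eigenvalue. This functional does not vanish on the dense subspace $L_2(\bR^d)$. Consequently, the norm of
\[
(Z_\theta S)^k=Z_{\theta^k}\,\sigma^{k-1}(S)\cdots\sigma(S)S
\]
on $L_2(\bR^d)$ is at least $c^k$ for some $c>0$ and all $k\geq1$. This contradicts Proposition \ref{upper} with $\cF=\{S\}$.
\end{proof}

\end{document}
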